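\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{\sf Pic}
\DeclareMathOperator{\End}{\sf End}
\DeclareMathOperator{\Aut}{\sf Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\def\O{\mathcal{O}}
\def\D{\mathcal{D}}
\def\R{\mathcal{R}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\DO{\overline{\mathcal{D}}}
\def\MO{\overline{M}}
\def\EO{\overline{E}}
\def\PO{\overline{P}}
\def\Hev{H^{\rm ev}}

\begin{document}
\title[Picard groups and the canonical class]
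{Differential operators on an affine variety: Picard groups and the canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex affine variety, with ring of differential operators $\D$. When $X$ is a curve, Berest and Wilson fibred the space of right ideal classes of $\D$ over $\Pic X$, and showed that $\Pic\D$ is transitive on the base and preserves an integer invariant $n$ of ideal classes. We prove that in arbitrary dimension transitivity holds exactly when every line bundle on $X$ has a flat connection. The reason is that every Morita equivalence preserves half the canonical class in $H^2$. If $X$ is not $\A^1$-uniruled, we compute $\Pic\D$ and extend the invariant $n$. We also exhibit nonisomorphic smooth affine surfaces with isomorphic rings of differential operators.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible complex affine variety of dimension $d\ge1$, let $\D=\D(X)$ be its ring of differential operators, and let $\R=\R(X)$ be the set of isomorphism classes of nonzero right ideals of $\D$. Quillen's theorem identifies $K_0(\D)$ with $K_0(X)$, so taking determinants gives a surjective map
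$$
\gamma:\R\to\Pic X,\qquad \gamma(M):=\det\,[M].
$$
The group $\Pic\D$ of invertible bimodules acts on $\R$ by tensor product.

For $d=1$ this situation was studied by Berest and Wilson \cite{BW2}. They proved that the induced action on $\Pic X$ is transitive, that $\gamma$ can be read off from the associated graded ideal $\MO$, and that the codimension $n(M)$ of $\MO$ in its bidual is constant on orbits. Berest and Chalykh \cite{BC} went on to describe the fibres of $\gamma$ by Calogero--Moser spaces. The results on orbits rest on the computation of $\Pic\D$ for curves by Cannings and Holland \cite{CH} (see also \cite{Wi}). Our aim is to find what becomes of them when $d$ is arbitrary and no such computation is available.

The action of $\Pic\D$ still descends to $\Pic X$, and it does so by affine transformations (Proposition~\ref{affine}). Let $N(X)\subset H^2(X,\C)$ be the image of the first Chern class $c_1$ on $\Pic X$; it is a free abelian group of finite rank. We write $\D(X,L)$ for the ring of differential operators on a line bundle $L$.

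\begin{theorem}\label{T1}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Pic\D$ acts transitively on $\Pic X$.
\item[(ii)] $\Pic\D$ has finitely many orbits in $\Pic X$.
\item[(iii)] $N(X)=0$.
\item[(iv)] Every line bundle on $X$ has a flat algebraic connection.
\end{enumerate}
If they fail, the algebras $\D(X,L)$ fall into infinitely many isomorphism classes. In all cases, the translations of $\Pic X$ induced by elements of $\Pic\D$ are exactly those by line bundles with $c_1=0$.
\end{theorem}

An affine curve has $H^2=0$, so this contains Theorem~1.1 of \cite{BW2}. The substance of the theorem is the obstruction to transitivity, which has to hold for every autoequivalence, whether or not it respects the order of operators. To describe it, let $\omega_X$ be the canonical bundle and put
$$
\delta(L):=2c_1(L)-c_1(\omega_X)\in N(X).
$$

\begin{theorem}\label{T2}
Let $X$ and $Y$ be smooth irreducible affine varieties, and let $P$ be an invertible $\D(Y)$-$\D(X)$-bimodule. There is an isomorphism of lattices $A:N(Y)\to N(X)$ such that
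$$
\delta\bigl(\gamma(M\otimes_{\D(Y)}P)\bigr)=A\,\delta(\gamma(M))
\quad\text{for all } M\in\R(Y).
$$
In particular, $\Pic\D$ acts on $N(X)\otimes\mathbb Q$ with fixed point $\frac12c_1(\omega_X)$.
\end{theorem}

The proof uses cyclic homology. It was suggested by the Riemann--Roch theorem of Bressler, Nest and Tsygan \cite{BNT}, where half the canonical class enters through the Todd class; but we prove the part that we need directly.

For a large class of varieties we can say much more. Call $X$ \emph{$\A^1$-uniruled} if some nonempty open subset of $X$ is covered by images of nonconstant morphisms $\A^1\to X$. The only such curve is $\A^1$, and every variety has an affine open subset which is not $\A^1$-uniruled. Let $\Pic^\flat X$ be the group of line bundles with flat connection.

\begin{theorem}\label{T3}
Suppose that $X$ is not $\A^1$-uniruled, and let $Y$ be any smooth irreducible affine variety. Every Morita equivalence from $\D(Y)$ to $\D(X)$ is pull-back by a unique isomorphism $\sigma:X\to Y$, followed by tensor product with a unique element of $\Pic^\flat X$. Hence
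$$
\Pic\D\cong\Pic^\flat X\rtimes\Aut X ,
$$
and the orbits of $\Pic\D$ in $\Pic X$ are the inverse images of the orbits of $\Aut X$ in $N(X)$.
\end{theorem}

For curves this is the theorem of Cannings and Holland, in the form given to it in \cite{Wi}. As in their work, the starting point is Makar-Limanov's idea \cite{ML} of looking at ad-nilpotent elements. The closest result we know in higher dimension is due to Tikaradze \cite{T}, who shows that a Morita equivalence forces $T^*X$ and $T^*Y$ to be isomorphic as symplectic varieties; that result does not describe the equivalences.

Next we turn to the invariant $n$. For an ideal $M$, let $Z(M)\subset T^*X$ be the subscheme defined by the annihilator of $\MO^{**}/\MO$. It has codimension at least $2$. Let $n(M)$ be the sum of its multiplicities along its components of codimension $2$; for a curve this is the invariant of \cite{BW2}.

\begin{theorem}\label{T4}
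If $X$ is not $\A^1$-uniruled, the subscheme $Z(M)$, taken up to the action of $\Aut X$ on $T^*X$, is constant on the orbits of $\Pic\D$ in $\R$. In particular, so is $n(M)$.
\end{theorem}

The hypothesis cannot be omitted from either of the last two theorems. The invariance of $n$ fails for $\A^2$ (Example~\ref{plane}), and for Theorem~\ref{T3} we have the following.

\begin{theorem}\label{T5}
For every smooth affine curve $C$, the algebras $\D(T^*C)$ and $\D(TC)$ are isomorphic. If $\omega_C^2$ is nontrivial, the surfaces $T^*C$ and $TC$ are not isomorphic. Thus in each dimension $d\ge2$ there are nonisomorphic smooth affine varieties with isomorphic rings of differential operators.
\end{theorem}

This is a simple application of the Fourier transform on a line bundle (compare \cite{Br}), but we have not seen it recorded. It gives a negative answer to the question, raised in the introduction to \cite{BW1} and in \cite[Problem~1]{T}, whether $\D(X)$ determines a smooth affine variety $X$. It therefore also contradicts the conjecture of Orlov in the form stated in \cite{T}.

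Section~\ref{gam} constructs the action on $\Pic X$, and Section~\ref{line} studies a distinguished class in the cyclic homology of $\D$. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{act}, and Theorems~\ref{T3} and~\ref{T4} in Section~\ref{rigid}. Section~\ref{four} contains the proof of Theorem~\ref{T5} and some examples. Four auxiliary lemmas are kept for the appendices.

\subsection*{Notation}
From now on a \emph{variety} is smooth, irreducible, affine and of positive dimension over $\C$. Ideals of $\D$ are nonzero right ideals, and Morita equivalences are $\C$-linear. We identify a vector bundle with its module of sections. A bar denotes an associated graded object; thus $\DO=\O(T^*X)$. The projection $T^*X\to X$ is called $p$, and $Q$ is the quotient skew field of $\D$. We shall use the fact that $\D$ is a simple Noetherian domain of global dimension $d$ (see \cite[Chapter~15]{MR}). It follows that varieties with Morita equivalent rings of differential operators have the same dimension.

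\section{The map $\gamma$}\label{gam}

Every finitely generated $\D$-module $M$ has a class $[M]\in K_0(\D)$. By \cite[\S6, Theorem~7]{Q}, the functor $-\otimes_{\O(X)}\D$ induces an isomorphism $K_0(X)\to K_0(\D)$, which we treat as an identification. The rank of $[M]$ is then $\dim_Q(M\otimes_\D Q)$, and $\gamma(L\otimes\D)=L$ for a line bundle $L$. The maps $p^*$ on $K_0$ and on $\Pic$ are also isomorphisms.

As in \cite{BW2}, we use Ginzburg's lemma \cite[Corollary~1.3]{G}: the class of $\MO$ in $K_0(T^*X)$ is the same for all good filtrations of $M$. This class is additive in exact sequences, and for $M=F\otimes\D$, with $F$ coherent on $X$, it equals $p^*[F]$. Hence
\begin{equation}\label{grM}
[\MO]=p^*[M]
\end{equation}
for every finitely generated $M$.

We also need the following standard fact (see \cite[Examples~15.1.5, 15.3.6]{F}). On a smooth variety, the kernel of $\rk$ on $K_0$ is generated by the coherent sheaves supported in codimension $\ge1$, and the kernel of the surjection $\rk\oplus\det:K_0\to\Z\oplus\Pic$ by those supported in codimension $\ge2$.

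If $M$ is an ideal with the order filtration, then $\MO^{**}$ is reflexive of rank $1$, hence invertible, and $\MO^{**}/\MO$ is supported in codimension $\ge2$. So \eqref{grM} gives
$$
\MO^{**}\cong p^*\gamma(M);
$$
that is, Theorem~1.2 of \cite{BW2} holds in all dimensions.

\begin{proposition}\label{affine}
Let $P$ be an invertible $\D(Y)$-$\D(X)$-bimodule, and let $\Phi:K_0(Y)\to K_0(X)$ be the isomorphism induced by $-\otimes P$. There are a group isomorphism $a:\Pic Y\to\Pic X$ and an element $b\in\Pic X$ such that
\begin{equation}\label{Phi}
\rk\Phi(\alpha)=\rk\alpha,\qquad \det\Phi(\alpha)=a(\det\alpha)\otimes b^{\rk\alpha}
\end{equation}
for all $\alpha$. Moreover, $-\otimes P$ maps $\R(Y)$ bijectively onto $\R(X)$, and it covers the bijection $L\mapsto L.P:=a(L)\otimes b$ from $\Pic Y$ to $\Pic X$.
\end{proposition}

\begin{proof}
For a finitely generated $\D$-module $M$, let $j(M)$ be the least $i$ with $\Ext^i_\D(M,\D)\ne0$. This number is unchanged if the second argument is replaced by any progenerator, so it is a Morita invariant. It equals the codimension of the support of $\MO$ (see \cite[Theorem~D.4.3]{HTT}).

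Let $F^i\subset K_0(\D)$ be generated by the modules with $j\ge i$. By \eqref{grM} we have $F^1\subseteq\ker(\rk)$ and $F^2\subseteq\ker(\rk\oplus\det)$. Both inclusions are equalities, because $j(F\otimes\D)$ is the codimension of the support of the coherent sheaf $F$.

Thus $\Phi$ induces an isomorphism $\Z\oplus\Pic Y\to\Z\oplus\Pic X$ taking $\Pic Y$ onto $\Pic X$. On the quotients $\Z$ it is the identity, since $P$ has positive rank. This proves \eqref{Phi}. Finally, the ideals are, up to isomorphism, the finitely generated modules of rank $1$ with no nonzero submodule of rank $0$, and we have just seen that this property is preserved.
\end{proof}

\section{A line in cyclic homology}\label{line}

For an algebra $R$ we have the exact sequence
$$
HH_q(R)\to HC_q(R)\xrightarrow{\ S\ }HC_{q-2}(R)\to HH_{q-1}(R)
$$
and the Chern characters $\ch_k:K_0(R)\to HC_{2k}(R)$, with $S\ch_k=\ch_{k-1}$. All of these are natural for algebra homomorphisms and for Morita equivalences (see \cite{L}, \cite{Mc}). Write $\Hev(X):=\bigoplus_i H^{2i}(X,\C)$. We use three known results.

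\begin{enumerate}
\item[(H1)] For $k\ge d$ there is a natural identification $HC_{2k}(\O(X))=\Hev(X)$. It can be normalized so that $S$ is the identity and $\ch_k$ is the usual Chern character $\ch$ (see \cite[3.4.12, 8.3.9]{L}).
\item[(H2)] For $k\ge d$, the inclusion $\O(X)\subset\D$ induces an isomorphism on $HC_{2k}$ (see \cite{Bl}, or Lemma~\ref{block} below).
\item[(H3)] For $q\ge0$ we have $HH_q(\D)\cong H^{2d-q}(X,\C)$ and $HC_q(\D)\cong\bigoplus_{i\ge0}H^{2d-q+2i}(X,\C)$ (Wodzicki \cite{Wo}).
\end{enumerate}

We identify $HC_{2d}(\D)$ with $\Hev(X)$ by means of (H1) and (H2), and define
$$
\ell(X):=\ker\bigl(S:HC_{2d}(\D)\to HC_{2d-2}(\D)\bigr)\subseteq\Hev(X).
$$
By (H3), the target of $S$ has dimension one less than the source, and $HH_{2d}(\D)$ has dimension $1$. So $\ell(X)$ is a line, and $HH_{2d}(\D)$ maps isomorphically onto it.

\begin{lemma}\label{etale}
The line $\ell(X)$ contains a unique element $\tau_X$ whose component in $H^0$ is $1$. If $f:U\to X$ is \'etale, then $\tau_U=f^*\tau_X$.
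\end{lemma}

\begin{proof}
An \'etale map $f$ extends to a homomorphism $\D(X)\to\D(U)$, so $f^*\ell(X)\subseteq\ell(U)$. The second assertion therefore follows from the first.

Choose an affine open $U\subseteq X$ with an \'etale map to $\A^d$. Since $\ell(\A^d)=\Hev(\A^d)=\C\cdot1$, we have $\ell(U)=\C\cdot1$. By Lemma~\ref{inj}, the restriction map $\ell(X)\to\ell(U)$ is injective. So a generator of $\ell(X)$ has nonzero component in $H^0$.
\end{proof}

\begin{lemma}\label{prod}
The class $\tau_{X\times\A^m}$ is the pull-back of $\tau_X$.
\end{lemma}

\begin{proof}
Let $W=\D(\A^m)$, so that $\D(X\times\A^m)=\D\otimes W$. We use the external product
$$
HC_q(\D)\otimes HC^-_r(W)\to HC_{q+r}(\D\otimes W)
$$
with negative cyclic homology (see \cite{HJ}, \cite[\S5.1]{L}). It is bilinear over $\C[u]$, where $u$ has degree $-2$ and acts on $HC$ as $S$. The product with $1\in HC_0^-(W)$ is the map induced by the inclusion $\D\subset\D\otimes W$.

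By (H3), $HH_*(W)$ is one-dimensional and lies in degree $2m$. Hence $HC^-_*(W)$ is freely generated over $\C[u]$ by a class $c$ of degree $2m$. The class $1\in HC_0^-(W)$ is nonzero, because its image in $HC_{2m}(W)$ is nonzero by (H2). After scaling $c$, we therefore have $1=u^mc$.

Let $x\in HC_{2d+2m}(\D)$ correspond to $\tau_X$; then $S^{m+1}x=0$. The pull-back of $\tau_X$ is $x\times1=(S^mx)\times c$. This is killed by $S$, so it lies in $\ell(X\times\A^m)$.
\end{proof}

The next proposition is the main point. It allows us to transfer the information in $\tau_X$ to $K$-theory, where we have Proposition~\ref{affine}.

\begin{proposition}\label{alg}
There is an element $\kappa\in K_0(X)\otimes\C$ with $\ch\kappa=\tau_X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{embed} there is a closed embedding $j:X\to B$, with trivial normal bundle, into a variety $B$ for which $\ch:K_0(B)\otimes\C\to\Hev(B)$ is onto. By Lemma~\ref{tube} there are a variety $U$, \'etale maps $f:U\to B$ and $g:U\to X\times\A^m$, and a morphism $s:X\to U$, such that $fs=j$ and $gs$ is the zero section. Lemmas~\ref{etale} and~\ref{prod} give
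$$
j^*\tau_B=s^*\tau_U=(gs)^*\tau_{X\times\A^m}=\tau_X .
$$
Since $\tau_B$ is a Chern character, so is $\tau_X$.
\end{proof}

\begin{proposition}\label{half}
The component of $\tau_X$ in $H^2$ is $\frac12c_1(\omega_X)$.
\end{proposition}

\begin{proof}
Let $\mathcal N\subseteq K_0(X)\otimes\C$ be the kernel of $\ch_{d-1}:K_0(\D)\otimes\C\to HC_{2d-2}(\D)$. It consists of the classes $\alpha$ with $\ch\alpha\in\ell(X)$.

For any algebra $R$, the map
$$
r_0\otimes r_1\otimes\dots\otimes r_q\ \mapsto\ (-1)^{q(q+1)/2}\,r_0\otimes r_q\otimes\dots\otimes r_1
$$
identifies the Connes complexes of $R$ and $R^{\rm op}$. For an idempotent matrix $e$, the class $\ch_k(e)$ is a fixed nonzero multiple of $\tr(e^{\otimes(2k+1)})$. The map above takes it to $\pm\ch_k$ of the transposed idempotent, which represents the dual module. So duality identifies the kernels of $\ch_k$ for right and for left projective modules.

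For a vector bundle $F$, the dual of $F\otimes\D$ is $\D\otimes F^*$. Now apply the Morita equivalence $M\mapsto\omega_X\otimes_{\O(X)}M$ from left to right $\D$-modules. The result has a good filtration with associated graded module $p^*(\omega_X\otimes F^*)$, so its class is $[\omega_X\otimes F^*]$ by \eqref{grM}. Hence $\mathcal N$ is stable under $\alpha\mapsto[\omega_X]\alpha^*$.

Take $\kappa$ as in Proposition~\ref{alg}. Both $\kappa$ and $[\omega_X]\kappa^*$ have rank $1$ and lie in $\mathcal N$, so both have Chern character $\tau_X$. In degree $2$ this says that $c_1(\kappa)=c_1(\omega_X)-c_1(\kappa)$.
\end{proof}

\section{The action of $\Pic\D$}\label{act}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\Phi$, $a$ and $b$ be as in Proposition~\ref{affine}. Since $X$ and $Y$ have the same dimension, $P$ induces an isomorphism $\Psi:\Hev(Y)\to\Hev(X)$ such that
$$
\Psi\circ\ch=\ch\circ\,\Phi,\qquad \Psi(\ell(Y))=\ell(X).
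$$

Suppose that $L\in\Pic Y$ has $c_1(L)=0$. Then $\ch([L]-1)=0$, and so $\ch\Phi([L]-1)=0$. By \eqref{Phi}, the component of the latter class in $H^2$ is $c_1(a(L))$. The same argument applies to $P^{-1}$, so $a$ induces an isomorphism $A:N(Y)\to N(X)$.

These lattices lie in rational cohomology, so $A$ extends linearly to their complex spans in $H^2$. By \eqref{Phi},
$$
c_1(\Phi\alpha)=A\,c_1(\alpha)+(\rk\alpha)\,c_1(b)
\quad\text{for all }\alpha\in K_0(Y)\otimes\C .
$$
Take $\alpha$ with $\ch\alpha=\tau_Y$, using Proposition~\ref{alg}. Then $\Phi\alpha$ has rank $1$, and its Chern character lies in $\ell(X)$, so $\ch\Phi\alpha=\tau_X$. Proposition~\ref{half} now gives
$$
c_1(\omega_X)=A\,c_1(\omega_Y)+2c_1(b).
$$
Therefore $\delta(L.P)=2Ac_1(L)+2c_1(b)-c_1(\omega_X)=A\,\delta(L)$ for all $L\in\Pic Y$.
\end{proof}

A line bundle $L$ with flat connection $\nabla$ defines a bimodule $P_L:=L\otimes_{\O(X)}\D$. Functions act on the left in the obvious way, and a vector field $v$ acts by
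$$
v(l\otimes D)=\nabla_vl\otimes D+l\otimes vD .
$$
We have $P_L\otimes_\D P_{L'}\cong P_{L\otimes L'}$, so $P_L$ is invertible. It acts on $\Pic X$ as translation by $L$, and its left structure is an isomorphism
\begin{equation}\label{flat}
\D\cong\End_\D(L\otimes\D)=\D(X,L).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Because $X$ is affine, any line bundle $L$ has a connection, and its curvature represents a nonzero multiple of $c_1(L)$ in the cohomology of the complex of global algebraic forms. So the connection can be made flat by adding a $1$-form if and only if $c_1(L)=0$. This proves that (iii) and (iv) are equivalent. The bimodules $P_L$ show that (iv) implies (i), and clearly (i) implies (ii).

Suppose that $N(X)\ne0$. By Theorem~\ref{T2}, the set of integers dividing $\delta(L)$ in the lattice $N(X)$ is constant on orbits. The values of $\delta$ fill a coset of $2N(X)$. If $x$ is a nonzero element of that coset, then $x,3x,5x,\dots$ all belong to it, and they have distinct sets of divisors. So there are infinitely many orbits, and (ii) implies (iii).

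The modules $L\otimes\D$ are progenerators. An isomorphism $\D(X,L)\cong\D(X,L')$ of their endomorphism rings therefore yields an element of $\Pic\D$ taking $L\otimes\D$ to $L'\otimes\D$. Thus line bundles in different orbits give nonisomorphic algebras.

Lastly, if $P$ acts as translation by $b$, then $A$ is the identity, and Theorem~\ref{T2} forces $c_1(b)=0$. Conversely, every such translation is induced by some $P_L$.
\end{proof}

\section{Varieties not covered by affine lines}\label{rigid}

Order and principal symbol extend multiplicatively from $\D$ to $Q$. The symbol $\bar q$ of a nonzero $q\in Q$ is a rational function on $T^*X$, homogeneous of degree $\ord q$. We have
$$
\ord\,[q,r]\le\ord q+\ord r-1,
$$
with equality if and only if the Poisson bracket $\{\bar q,\bar r\}$ is nonzero; in that case the bracket is the symbol of $[q,r]$. We shall make repeated use of the following remark.

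\begin{itemize}
\item[$(*)$] If a nonzero homogeneous rational function on $T^*X$ Poisson commutes with $d$ algebraically independent functions on $X$, then it has degree $0$ and belongs to $\C(X)$.
\end{itemize}

Indeed, these $d$ functions are local coordinates on an open set, and the brackets with them are, up to sign, the derivatives along the fibres of $p$.

It follows that \emph{the centralizer of $\O(X)$ in $Q$ is $\C(X)$}. For if $q\neq0$ lies in the centralizer, then $\bar q\in\C(X)$ by $(*)$. The difference $q-\bar q$ lies in the centralizer and has negative order, so it is zero by $(*)$ again.

Let $P$ be an ideal, and let $E=\{q\in Q: qP\subseteq P\}$ be its endomorphism ring. Let $\EO$ be the algebra spanned by the symbols of the elements of $E$. Then
\begin{equation}\label{sand}
\PO\subseteq\EO\subseteq\DO .
\end{equation}
The first inclusion holds because $P\subseteq E$. The second holds because $\EO\,\PO\subseteq\PO$ and $\PO$ is a nonzero ideal in the normal Noetherian domain $\DO$.

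\begin{lemma}\label{nil}
Suppose that $X$ is not $\A^1$-uniruled. If $0\ne f\in E$ and $\ad f$ is locally nilpotent on $E$, then $\ord f=0$.
\end{lemma}

\begin{proof}
By \eqref{sand}, $\ord f\ge0$, and $H:=\{\bar f,-\}$ is a derivation of $\DO$. For $0\neq q\in E$, the function $H^k\bar q$ is either zero or the symbol of $(\ad f)^kq$. So $H$ preserves $\EO$ and is locally nilpotent on it.

For $0\neq h\in\EO$, let $\deg h$ be the largest $k$ with $H^kh\ne0$. This function is additive on products, so it extends to the quotient field of $\EO$, which contains $\DO$ by \eqref{sand}. The quotient rule shows that $\deg Hh\le\deg h-1$ on the whole field.

Fix $0\ne c\in\PO$. If $0\ne h\in\DO$, then $ch^k\in\EO$ for all $k$. Thus $\deg c+k\deg h\ge0$ for all $k$, and so $\deg h\ge0$. Since $H$ lowers degrees, it is locally nilpotent on $\DO$. It therefore generates an algebraic action of the additive group on $T^*X$.

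If $\ord f>0$, then by $(*)$ there is a function $g\in\O(X)$ with $Hg\ne0$. The orbit through any point where $Hg$ does not vanish projects to a nonconstant map $\A^1\to X$. These maps cover a nonempty open subset of $X$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $P$ be the bimodule defining the equivalence. By Proposition~\ref{affine} we may regard $P$ as an ideal of $\D=\D(X)$, and then $\D(Y)$ is identified with $E$. By Lemma~\ref{nil}, the nonzero elements of $\O(Y)$ have order $0$ in $Q$. Taking symbols thus gives an injective homomorphism $\varphi:\O(Y)\to\O(X)$. The corresponding morphism $\sigma:X\to Y$ is dominant, hence generically \'etale.

We show first that $\sigma$ is an isomorphism. Let $v\in\D(Y)$ be a nonzero vector field. For $f\in\O(Y)$ we have $[v,f]=v(f)$. This has order $0$ unless it vanishes, and it does not always vanish; hence $\ord v\ge1$. If $\ord v\ge2$, then $\bar v$ would Poisson commute with $\varphi(\O(Y))$, contrary to $(*)$. So $\ord v=1$, and $\bar v$ is a vector field on $X$ satisfying $\bar v(\varphi(f))=\varphi(v(f))$.

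Consequently the inclusion $\D(Y)\subset Q$ is a filtered map. Over the locus where $\sigma$ is \'etale, its associated graded map $\O(T^*Y)\to\DO$ is pull-back by the cotangent lift of $\sigma$. This graded map is therefore injective, and its image is $\EO$. In particular, $\EO$ is a normal Noetherian domain.

If $0\ne c\in\PO$ and $h\in\DO$, then $ch^k\in\EO$ for all $k\ge0$. So $h$ lies in the quotient field of $\EO$ and is integral over $\EO$. It follows that $\EO=\DO$. In degree $0$ this says that $\varphi$ is bijective.

Use $\sigma$ to identify $Y$ with $X$, so that $P$ becomes a $\D$-bimodule. In terms of this bimodule structure, put
$$
L:=\{x\in P: fx=xf\ \text{ for all } f\in\O(X)\}.
$$
For any nonzero $x\in P$, the elements $fx$ and $xf$ have the same symbol. So the nonzero elements of least order in $P$ belong to $L$, and $L\ne0$. If $x$ and $y$ are nonzero elements of $L$, then $x^{-1}y\in Q$ centralizes $\O(X)$, and so lies in $\C(X)$. Thus $L$ is a torsion-free $\O(X)$-module of rank $1$. Its elements have bounded order, so it is finitely generated.

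The formula $\nabla_vx:=vx-xv$ defines a flat connection on $L$, by the defining relations of $\D$. Hence $L$ is a line bundle (see \cite[Theorem~1.4.10]{HTT}). Multiplication is a nonzero homomorphism of bimodules $P_L\to P$. An invertible bimodule over a simple ring is a simple bimodule, so this map is an isomorphism.

For uniqueness, suppose that $\varphi':\O(Y)\to\O(X)$ is a homomorphism with $fx=x\varphi'(f)$ for some nonzero $x\in P$ and all $f\in\O(Y)$. Taking symbols gives $\varphi'=\varphi$. So $P$ determines $\sigma$, and the formulas above then recover $(L,\nabla)$, since the centralizer of $\O(X)$ in $P_L$ is $L$. Conjugating $P_L$ by an automorphism of $X$ pulls back $(L,\nabla)$, which gives the semidirect product. The description of the orbits follows, because the line bundles admitting a flat connection are those with $c_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
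An ideal $M$ has, up to a shift, only one good filtration for which $\MO$ is torsion-free. Indeed, if $x,y\in M$ are nonzero, there are nonzero $D,D'\in\D$ with $xD=yD'$. For any such filtration, the degrees of $x$ and $y$ then differ by $\ord D'-\ord D$. So any such filtration may be used to compute $Z(M)$.

By Theorem~\ref{T3} we need only consider automorphisms of $X$ and the bimodules $P_L$. An automorphism moves $Z(M)$ by its cotangent lift. The module $M\otimes_\D P_L$ is $M\otimes_{\O(X)}L$, with vector fields acting by
$$
(x\otimes l)v=xv\otimes l-x\otimes\nabla_vl .
$$
Tensoring the filtration of $M$ with $L$ gives a good filtration whose associated graded module is the torsion-free module $\MO\otimes p^*L$. Tensor product with a line bundle commutes with biduals and preserves annihilators, so $Z(M\otimes_\D P_L)=Z(M)$.
\end{proof}

\begin{example}\label{plane}
Let $X=\A^2$, and write $\xi_i$ for the symbol of $\partial_i$. The automorphism of $\D$ given by $x_1\mapsto\partial_1$, $\partial_1\mapsto-x_1$ (and fixing $x_2,\partial_2$) takes
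$$
M=(\partial_1-x_1^2)\D+x_2\D\quad\text{to}\quad M'=(\partial_1^2+x_1)\D+x_2\D .
$$
The associated graded ideals are $(\xi_1,x_2)$ and $(\xi_1^2,x_2)$. Thus $n(M)=1$, while $n(M')=2$.
\end{example}

\section{The Fourier transform}\label{four}

For a line bundle $L$ on a variety $B$, put $X_L:=\Spec\bigoplus_{k\ge0}L^k$. Pull-back identifies $\Pic B$ with $\Pic X_L$, and $N(B)$ with $N(X_L)$. With these identifications, $\omega_{X_L}=\omega_B\otimes L$. The following is a form of the well-known Fourier transform. We give the proof because the twist in it matters to us.

\begin{proposition}\label{FT}
There is an isomorphism of algebras $\D(X_L)\cong\D(X_{L^{-1}},L^{-1})$.
\end{proposition}

\begin{proof}
The algebra $\D(X_L)$ acts on the quotient
$$
\Lambda:=\Bigl(\bigoplus_{k\in\Z}L^k\Bigr)\Big/\Bigl(\bigoplus_{k\ge0}L^k\Bigr).
$$
The sections of $L^{-1}$ over $X_{L^{-1}}$ form the space $\Lambda':=\bigoplus_{k\ge0}L^{-k-1}$. Define an $\O(B)$-linear bijection $\theta:\Lambda\to\Lambda'$ as multiplication by $(-1)^k/k!$ on $L^{-k-1}$.

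Let $V\subseteq B$ be an affine open set over which $L$ has a generator $t$, and let $s$ be the dual generator of $L^{-1}$. Over $V$, use $s$ both as fibre coordinate on $X_{L^{-1}}$ and to trivialize $L^{-1}$. Then
$$
\theta(g\,t^{-k-1})=\frac{(-1)^k}{k!}\,g\,s^k\qquad(g\in\O(V)).
$$
So conjugation by $\theta$ fixes $\D(V)$, takes $\partial_t$ to $s$, and takes $t$ to $-\partial_s$. It is therefore an isomorphism from $\D(V)\otimes\C[t,\partial_t]$ to $\D(V)\otimes\C[s,\partial_s]$. Since $\theta$ is defined globally, these isomorphisms agree on overlaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Take $B=C$ and $L=\omega_C^{-1}$, so that $X_L=T^*C$ and $X_{L^{-1}}=TC$. Since $H^2(TC,\C)=0$, every line bundle on $TC$ has a flat connection. Proposition~\ref{FT} and \eqref{flat} now give $\D(T^*C)\cong\D(TC)$.

The canonical bundle of $T^*C$ is trivial, whereas that of $TC$ is $\omega_C^2$. If the latter is nontrivial, the two surfaces are not isomorphic, and the same holds after multiplying both by $\A^{d-2}$.

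It remains to find such a curve. Let $C$ be the complement of a point $x$ in a smooth projective curve of genus $g\ge2$, with canonical divisor $K$. Then $\omega_C^2$ is trivial only if $2K$ is linearly equivalent to $(4g-4)x$. Any two points with this property differ by a $(4g-4)$-torsion point of the Jacobian, so there are only finitely many of them.
\end{proof}

Our last example shows that the centre $\frac12c_1(\omega_X)$ in Theorem~\ref{T2} can govern symmetries which are not induced by $\Aut X$.

\begin{example}
Let $B$ be the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$. Then $\Pic B=N(B)=\Z$, the bundle $\omega_B$ is trivial, and the exchange of the factors acts on $\Pic B$ by $-1$. By Theorem~\ref{T2}, the orbits of $\Pic\D(B)$ in $\Pic B$ are the sets $\{k,-k\}$. So transitivity already fails for a surface.

Now let $L\in\Pic B$ correspond to an integer $m\ne0$, and let $X=X_L$. Then $\Pic X=\Z$ and $\delta(k)=2k-m$. The group $\Aut X$ fixes the nonzero class $\omega_X=m$, so it acts trivially on $\Pic X$. By Theorem~\ref{T2}, each element of $\Pic\D$ acts either trivially or as $k\mapsto m-k$.

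The second possibility does occur. Proposition~\ref{FT} gives an equivalence taking the free module $\D(X_L)$ to $L^{-1}\otimes\D(X_{L^{-1}})$. The exchange of the factors lifts to an isomorphism $X_L\cong X_{L^{-1}}$, and the composite is an element of $\Pic\D$ sending $0$ to $m$. Hence the orbits in $\Pic X$ are exactly the sets $\{k,m-k\}$.
\end{example}

For a general $\A^1$-uniruled variety, we do not know which automorphisms of $N(X)$ arise in Theorem~\ref{T2}.

\appendix
\section{Two lemmas on the order filtration}

Recall that $HH_q(\DO)=\Omega^q(T^*X)$, which vanishes for $q>2d$. The first lemma is a case of Block's theorem \cite{Bl}; we include the argument to make the range of degrees clear.

\begin{lemma}\label{block}
The map $HC_q(\O(X))\to HC_q(\D)$ is bijective for $q\ge2d$.
\end{lemma}

\begin{proof}
The operator $S$ vanishes on the part of $HC_*(\DO)$ of positive weight (see \cite[4.1.13]{L}). So this part of $HC_q(\DO)$ embeds in $HH_{q+1}(\DO)$, and is zero for $q\ge2d$.

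Consider the quotient of the Connes complex of $\D$ by that of $\O(X)$. The order filtration on it is exhaustive and bounded below, and the associated graded complex is the part of positive weight in the Connes complex of $\DO$. The quotient therefore has no homology in degrees $\ge2d$, and the lemma follows from the long exact sequence.
\end{proof}

\begin{lemma}\label{inj}
If $U\subseteq X$ is a nonempty affine open set, the map $HH_{2d}(\D(X))\to HH_{2d}(\D(U))$ is injective.
\end{lemma}

\begin{proof}
Represent a nonzero class by a Hochschild cycle $z$ of least possible total order $k$. Its leading term is not a boundary, so it defines a nonzero $2d$-form on $T^*X$. This form remains nonzero on $T^*U$.

Suppose that $z$ is the boundary of a chain $w$ over $\D(U)$, and choose $w$ of least total order $k'$. Clearly $k'\ge k$. If $k'>k$, the leading term of $w$ is a cycle of degree $2d+1$, hence a boundary, and we can lower $k'$ by subtracting a boundary from $w$. So $k'=k$. But then the leading term of $z$ is a boundary over $\O(T^*U)$, a contradiction.
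\end{proof}

\section{Embeddings and \'etale neighbourhoods}

Both constructions here are of a familiar kind. We use freely the fact that exact sequences of vector bundles on an affine variety split.

\begin{lemma}\label{embed}
Every variety $X$ has a closed embedding, with trivial normal bundle, into a variety $B$ such that $\ch:K_0(B)\otimes\C\to\Hev(B)$ is surjective.
\end{lemma}

\begin{proof}
Write the tangent bundle $T_X$ as a direct summand of $\O^r$, with $r>d$. This gives a morphism $f$ from $X$ to the variety $G$ of idempotent $r\times r$ matrices of rank $d$, such that $T_X\cong f^*F$ for the tautological bundle $F$. The variety $G$ is a bundle of affine spaces over a Grassmannian, so its cohomology is spanned by Chern characters. The same is then true for the total space of any vector bundle over $G$.

Choose a vector bundle $V$ on $G$ with $V\oplus T_G\cong F\oplus\O^e$ for some $e$, and a closed embedding $X\subset\A^k$. Together with $f$ and the zero section of $V$, this gives a closed embedding $X\subset V\times\A^k$. Its normal bundle $\nu$ satisfies $\nu\oplus T_X\cong T_X\oplus\O^{e+k}$. Adding a complement of $T_X$ to both sides shows that $\nu\oplus\O^r$ is trivial. We may therefore take $B=V\times\A^{k+r}$.
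\end{proof}

\begin{lemma}\label{tube}
Let $j:X\to B$ be a closed embedding of varieties whose normal bundle is trivial of rank $m$. There are a variety $U$, \'etale maps $f:U\to B$ and $g:U\to X\times\A^m$, and a morphism $s:X\to U$, such that $fs=j$ and $gs(x)=(x,0)$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset X\times B$ be the graph of $j$, and let $J$ be its ideal. Identify $J/J^2$ with $j^*\Omega^1_B$ by letting a covector $w$ correspond to the form $(v,u)\mapsto w(u-dj(v))$. Choose a complement $W\subset j^*\Omega^1_B$ to the conormal bundle of $X$ in $B$. It has rank $d$, and its annihilator $W^\perp$ is a complement to $dj(T_X)$ in $j^*T_B$.

By projectivity, the map $W\otimes_{\O(X)}\O(X\times B)\to J/J^2$ lifts to $J$. The image of a lift defines a closed subscheme $\Sigma$ containing $\Gamma$. Locally $\Sigma$ is given by $d$ equations whose differentials are independent along $\Gamma$. So $\Sigma$ is smooth along $\Gamma$, with tangent spaces
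$$
\{(v,\,dj(v)+u): v\in T_X,\ u\in W^\perp\}.
$$
The projection $f:\Sigma\to B$ is thus \'etale along $\Gamma$.

Choose $h_1,\dots,h_m\in\O(B)$ vanishing on $X$ and giving a basis of the conormal bundle. The description of the tangent spaces shows that
$$
g:\Sigma\to X\times\A^m,\qquad g(x,y)=(x,h_1(y),\dots,h_m(y)),
$$
is also \'etale along $\Gamma$.

Let $\Sigma'$ be the union of the singular locus of $\Sigma$, the irreducible components not containing $\Gamma$, and the loci where $f$ or $g$ is not \'etale. This closed set does not meet $\Gamma$, so some regular function on $\Sigma$ is $1$ on $\Gamma$ and $0$ on $\Sigma'$. Take $U$ to be the set where that function is nonzero, and put $s(x)=(x,j(x))$.
\end{proof}

\end{document}
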